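\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[First cohomology of higher rank Anosov actions]{First cohomology of higher rank Anosov actions and the conjectures of Katok--Spatzier and Plante}
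\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\Z^k$-action, $k\ge2$, by transitive Anosov diffeomorphisms of an arbitrary closed manifold is hyperbolic on first cohomology and factors onto an affine action on the Albanese torus. We also prove that the Katok--Spatzier conjecture for $\Z^2$-actions implies Plante's conjecture for transitive Anosov flows.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Main results}
Let $\alpha:\bn\mapsto\alpha^\bn$ be a $C^\infty$ action of $\Z^k$, $k\ge2$, on a closed connected manifold $M$. Nothing is assumed about the topology of $M$.

We call $\alpha$ {\bf totally Anosov} if there are a finite set $\Delta$ of nonzero linear functionals on $\R^k$, no two positively proportional, and a continuous invariant splitting $TM=\bigoplus_{\chi\in\Delta}E^\chi$ into nonzero subbundles, with the following property. If $\bn\in\Z^k$ lies on none of the {\bf walls} $\ker\chi$, then $\alpha^\bn$ is Anosov, with unstable bundle $\bigoplus_{\chi(\bn)>0}E^\chi$ and stable bundle $\bigoplus_{\chi(\bn)<0}E^\chi$. A wall is {\bf rational} if it is spanned by integer vectors, that is, if $\chi(\Z^k)$ is cyclic.

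The main example is an action whose nontrivial elements are all Anosov, at least one being transitive. Such an action is totally Anosov by \cite[\S2.2]{KS07} (see also \cite[\S3.1]{DX}), and its walls contain no nonzero integer vector.

\begin{theorem}\label{Main}
Suppose $\alpha$ is totally Anosov, has a transitive Anosov element, and has no rational wall. Let $\eta:\Z^k\to\C^\times$ be a joint eigenvalue of the induced action on $H^1(M;\C)$. Then $\log|\eta|$ is a nonzero multiple of some $\chi\in\Delta$. In particular, every Anosov element of $\alpha$ acts hyperbolically on $H^1(M;\R)$.
\end{theorem}

This provides a linearization on any manifold with $b_1(M)>0$. Let $T_M$ be the {\bf Albanese torus}, the quotient of $H_1(M;\R)$ by the image of $H_1(M;\Z)$.

\begin{corollary}\label{Albanese}
Under the same assumptions, there are an affine action $\rho$ on $T_M$ and a continuous surjection $\phi:M\to T_M$, inducing the identity on $H_1(\,\cdot\,;\R)$, with $\phi\circ\alpha^\bn=\rho^\bn\circ\phi$ for all $\bn$. The action $\rho$ has no algebraic rank-one factor. If $\alpha^\bn$ is Anosov then $\rho^\bn$ is hyperbolic, and $\phi$ sends the measure of maximal entropy of $\alpha^\bn$ to Haar measure.
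\end{corollary}

Our second theorem shows what happens if hyperbolicity on $H^1$ fails, through a root of unity, for even one Anosov diffeomorphism.

\begin{theorem}\label{Twist}
Suppose $f$ is a transitive $C^\infty$ Anosov diffeomorphism of a closed connected manifold $N$, and that $f^*$ has a root of unity as an eigenvalue on $H^1(N;\C)$. Then some closed connected manifold $M$ of dimension $2\dim N$ carries a $C^\infty$ action $\alpha$ of $\Z^2$, with a transitive Anosov element, such that:
\begin{enumerate}
\item if $\bn\ne0$ and $g$ is a lift of $\alpha^\bn$ to a connected finite cover of $M$, then every continuous $g$-invariant function is constant;
\item some nonempty open cone in $\R^2$ contains no Anosov element;
\item no finite cover of $M$ is homeomorphic to a nilmanifold.
\end{enumerate}
\end{theorem}

By (1), this action has no rank-one factor, smooth or continuous, even after passing to a finite cover and a subgroup of finite index. It would therefore contradict Conjecture \ref{KSconj} below.

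\begin{corollary}\label{Plante}
Assume Conjecture \ref{KSconj} for $k=2$. Then no transitive $C^\infty$ Anosov diffeomorphism has a root of unity as an eigenvalue on $H^1$, and Conjecture \ref{Pconj} holds for all transitive $C^\infty$ Anosov flows.
\end{corollary}

\subsection{Background of the problem}
The central question about higher rank Anosov actions is the following.

\begin{conjecture}[Katok--Spatzier]\label{KSconj}
A $C^\infty$ action of $\Z^k$, $k\geq 2$, on a closed manifold, with an Anosov element and without smooth rank-one factors, is $C^\infty$ conjugate to an affine action on a nilmanifold, up to finite covers and subgroups of finite index.
\end{conjecture}

Rodriguez Hertz and Wang \cite{RHW} proved it when $M$ is an infranilmanifold. They start from the conjugacy of Franks and Manning \cite{F70,M74}, show that the action is totally Anosov, and apply the theorem of Fisher, Kalinin and Spatzier \cite{FKS}.

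On a general manifold there is no such starting point. The known classification results assume that the bundles $E^\chi$ are one-dimensional \cite{KS07,SV}, or satisfy a conformality condition \cite{KSad,DSVX}, or that no two functionals are negatively proportional \cite{DX}. Theorem \ref{Main} needs none of these assumptions. It does, however, fall short of Conjecture \ref{KSconj}, which is not proved here. It says nothing when $b_1(M)=0$, and the map $\phi$ is not shown to be smooth.

For a single Anosov diffeomorphism, hyperbolicity on $H^1$ is an old open problem. Hirsch \cite{H71} excluded roots of unity under a finiteness assumption on the homology of infinite covers. The corresponding question for flows dates from 1972; see \cite{P72} and \cite[\S4.2.2]{CL}.

\begin{conjecture}[Plante]\label{Pconj}
An Anosov flow for which $E^s\oplus E^u$ is integrable is a suspension with constant roof function.
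\end{conjecture}

Vinhage \cite{V} disproved the analogue of Conjecture \ref{KSconj} for $\R^2$-actions by a time change of a product of two flows. Damjanovi\'c and Zhang \cite{DZ} showed that no small perturbation of a product $\Z^2$-action behaves in this way. Theorem \ref{Twist} is a discrete form of Vinhage's idea, in which the manifold is changed and a cohomology class replaces the time change. It shows that any proof of Conjecture \ref{KSconj} must solve Plante's problem for transitive flows. By part (2), so must any extension to general manifolds of the step from ``Anosov'' to ``totally Anosov'' in \cite{RHW}.

\subsection{Organization of paper}
The main case of Theorem \ref{Main} is that of an eigenvalue with $|\eta|\equiv1$. We attach two linear functionals to each Weyl chamber: the entropy, and the variance of the winding of orbits against the eigenclass. The first takes values that are logarithms of algebraic numbers, and the second takes algebraic values. Across a wall $\ker\chi$ both change by multiples of $\chi$, and the entropy really does change. By the Gelfond--Schneider theorem the variance cannot change across an irrational wall. This forces it to vanish, which is impossible.

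Section \ref{secPrelim} collects standard facts and introduces the winding cocycle. Section \ref{secChamber} obtains the variance as the second derivative of a pressure, as is classical \cite{PP}. Its algebraicity comes from Markov chains, as in the work of Calegari and Fujiwara on hyperbolic groups \cite{CF}; the computation is in Appendix \ref{secMarkov}. Section \ref{secWall} compares adjacent chambers, and Section \ref{secConc} proves Theorem \ref{Main} and Corollary \ref{Albanese}. Section \ref{secTwist}, which can be read independently, proves Theorem \ref{Twist} and Corollary \ref{Plante}.

\section{Preliminaries}\label{secPrelim}

\subsection{General settings}
Until the end of Section \ref{secConc}, $\alpha$ is totally Anosov and has a transitive Anosov element. The absence of rational walls is used only in Section \ref{secConc}. The letter $K$ denotes positive constants, and $A\asymp B$ means $K^{-1}B\le A\le KB$.

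The {\bf Weyl chambers} are the components of the complement of the walls in $\R^k$. Integer elements of a chamber $\cC$ have common stable and unstable foliations $\cW^s_\cC$ and $\cW^u_\cC$, which are preserved by the whole action. We write $B^u_\cC(x,R)$ for the ball of radius $R$ in the leaf $\cW^u_\cC(x)$.

Every Anosov element $\alpha^\bn$ lies in a chamber. Indeed, for any $\bfm$ and large $j$, the map $\alpha^{j\bn+\bfm}$ is Anosov with the same splitting as $\alpha^\bn$. This is impossible if $\chi(\bn)=0$ for some $\chi\in\Delta$, since $\chi(\bfm)$ can have either sign.

The measure of maximal entropy of the given transitive element is unique, hence $\alpha$-invariant, and it has full support. So every Anosov element has nonwandering set $M$, and is therefore topologically mixing.

\subsection{Margulis measures}
We use the following facts about a mixing Anosov diffeomorphism $f$ of topological entropy $h$; see \cite{B75,BM,RS}.
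\begin{itemize}
\item[(M1)] Up to a scalar, there is a unique nonzero family $m$ of locally finite measures on the unstable leaves that is invariant under stable holonomy. It satisfies $m(fA)=e^hm(A)$. Unstable balls of a given radius have measure bounded above and away from zero.
\item[(M2)] The measure of maximal entropy $\mu$ is locally the product of $m$ and the analogous family on stable leaves. It is Bernoulli. Bowen balls of length $j$ and fixed radius have $\mu$-measure at least $K^{-1}e^{-jh}$.
\item[(M3)] There are Markov partitions of arbitrarily small diameter. Such a partition identifies $(f,\mu)$ with the Parry Markov chain of a primitive $0$--$1$ matrix of spectral radius $e^h$. Hence $e^h$ and the transition probabilities are algebraic numbers.
\end{itemize}

Thus each chamber $\cC$ has a family $m_\cC$ and an $\alpha$-invariant probability measure $\mu_\cC$, shared by all its integer elements. We will not need to know whether $\mu_\cC$ depends on $\cC$. By uniqueness in (M1), there is a linear functional $h_\cC$ on $\R^k$ with
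\begin{equation}\label{Scale}
m_\cC(\alpha^\bn A)=e^{h_\cC(\bn)}m_\cC(A)\qquad\text{for all }\bn\in\Z^k.
\end{equation}
For $\bn\in\cC$, the number $h_\cC(\bn)$ is the topological entropy of $\alpha^\bn$. Every integer vector is a difference of two elements of $\cC\cap\Z^k$, so $e^{h_\cC(\bn)}$ is algebraic for all $\bn\in\Z^k$.

\subsection{The cocycle of an eigenclass}
Fix a joint eigenvalue $\eta$ on $H^1(M;\C)$. The action on $H^1$ is by commuting integer matrices, so $\eta$ takes algebraic values and has an eigenvector with algebraic periods. We regard this eigenvector as a nonzero homomorphism $\omega:\pi_1(M)\to\overline{\mathbb Q}$ with $\omega\circ\alpha^\bn_*=\eta(\bn)\omega$.

On the universal cover, choose a smooth $\Theta:\tilde M\to\C$ with $\Theta(\gamma x)=\Theta(x)+\omega(\gamma)$. It is Lipschitz. If $\tilde\alpha^\bn$ is a lift of $\alpha^\bn$, then
\begin{equation}\label{DefU}
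u_\bn=\eta(\bn)^{-1}\,\Theta\circ\tilde\alpha^\bn-\Theta+\mathrm{const}
\end{equation}
descends to $M$. We choose the constant so that $u_\bn$ has mean zero for one fixed $\alpha$-invariant probability measure. Then $u_\bn$ does not depend on the lift. Setting $U^\bn G=\eta(\bn)^{-1}G\circ\alpha^\bn$, we have
\begin{equation}\label{Cocycle}
u_{\bn+\bfm}=u_\bn+U^\bn u_\bfm,\qquad\text{hence}\qquad (U^\bn-1)u_\bfm=(U^\bfm-1)u_\bn .
\end{equation}

The next lemma is a version of the Hopf argument.

\begin{lemma}\label{Hopf}
Let $\bn_+,\bn_-\in\Z^k$ lie in the same chamber $\cC$, with $|\eta(\bn_+)|\ge1\ge|\eta(\bn_-)|$. There is no measurable $G:M\to\C$ such that $u_\bn-(U^\bn-1)G$ is $\mu_\cC$-almost everywhere constant for both $\bn=\bn_+$ and $\bn=\bn_-$.
\end{lemma}

\begin{proof}
Suppose $G$ exists, lift it to $\tilde M$, and put $\Theta'=\Theta-G$. Then $\Theta'\circ\tilde\alpha^{\bn_\pm}=\eta(\bn_\pm)\Theta'+\mathrm{const}$. So for $x,y$ in a set of full measure,
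$$|\Theta'(x)-\Theta'(y)|\le|\Theta'(\tilde\alpha^{j\bn_+}x)-\Theta'(\tilde\alpha^{j\bn_+}y)|\qquad(j\ge0).$$
Choose a compact subset of $M$, of measure greater than $1/2$, on which $G$ is continuous. By the ergodic theorem, the forward orbits of two typical points visit it simultaneously infinitely often. If $x$ and $y$ lie on one stable leaf, the right side tends to zero along these times, and so $\Theta'(x)=\Theta'(y)$. The same argument with $-\bn_-$ applies to unstable leaves.

By (M2), $\Theta'$ is almost everywhere constant on each product box, hence on the connected manifold $\tilde M$. This contradicts $\Theta'(\gamma x)=\Theta'(x)+\omega(\gamma)$.
\end{proof}

\begin{corollary}\label{NonUnitary}
If $\log|\eta|$ is not identically zero, then its kernel in $\R^k$ is a wall.
\end{corollary}

\begin{proof}
Otherwise the kernel meets some chamber, which then contains integer vectors $\bn_\pm$ with $|\eta(\bn_+)|>1>|\eta(\bn_-)|$. The operator $U^{\bn_+}$ is a strict contraction of $C^0(M)$, so we may set $G=(U^{\bn_+}-1)^{-1}u_{\bn_+}$. By \eqref{Cocycle}, $u_\bn=(U^\bn-1)G$ for all $\bn$, contrary to Lemma \ref{Hopf}.
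\end{proof}

\begin{quote}\it
In Sections \ref{secChamber} and \ref{secWall} we assume that $|\eta(\bn)|=1$ for all $\bn$.
\end{quote}

Under this assumption \eqref{DefU} gives a distortion bound that is uniform in $\bn$. For $x,y\in\tilde M$,
\begin{equation}\label{Distortion}
|u_\bn(x)-u_\bn(y)|\le \operatorname{Lip}(\Theta)\big(d(x,y)+d(\tilde\alpha^\bn x,\tilde\alpha^\bn y)\big).
\end{equation}

\section{Pressure inside a Weyl chamber}\label{secChamber}

Fix a chamber $\cC$. For $\bn\in\cC\cap\Z^k$, $z\in\C$ with $|z|\le1$, and $0\le r\le1$, set
$$Z(\bn,z)=\int_M e^{\re(zu_\bn)}\,d\mu_\cC,\qquad \Phi_r(\bn)=\frac1{2\pi}\int_0^{2\pi}\log Z(\bn,re^{i\theta})\,d\theta .$$
Because of the average over $\theta$, adding a constant to $u_\bn$ does not change $\Phi_r(\bn)$.

\subsection{Linearity of the pressure}

\begin{lemma}\label{Leaf}
Let $\Sigma$ be the semigroup generated by finitely many elements of $\cC\cap\Z^k$, and let $R>0$. Uniformly in $\bn\in\Sigma$, $x\in M$ and $|z|\le1$,
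$$Z(\bn,z)\asymp\int_{B^u_\cC(x,R)}e^{\re(zu_\bn)}\,dm_\cC .$$
\end{lemma}

\begin{proof}
Elements of $\Sigma$ lengthen stable paths by at most a constant factor. By \eqref{Distortion}, $u_\bn$ has bounded oscillation on the stable plaques of any fixed product box. By (M1) and (M2), the $\mu_\cC$-integral of $e^{\re(zu_\bn)}$ over the box is then comparable to its $m_\cC$-integral over any one unstable plaque of the box.

Fix a finite cover of $M$ by small open product boxes $Q_i$. The ball $B^u_\cC(x,R)$ is covered by boundedly many of their unstable plaques, which gives one inequality. Let $f$ be one element of $\cC$. Since $f$ is mixing, there is $l$, independent of $x$, such that $f^lB^u_\cC(x,R)$ contains an unstable plaque of every $Q_i$. So $B^u_\cC(x,R)$ contains an unstable plaque of each box of the fixed cover $\{f^{-l}Q_i\}$. This gives the other inequality.
\end{proof}

\begin{proposition}\label{Linear}
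For each $r$ there is a linear functional $p_{\cC,r}$ on $\R^k$ such that $p_{\cC,r}(\bn)=\lim_{j\to\infty}\frac1j\Phi_r(j\bn)$ for all $\bn\in\cC\cap\Z^k$.
\end{proposition}

\begin{proof}
Fix $\bn,\bfm\in\cC\cap\Z^k$, and let $\ba,\bb$ range over the semigroup they generate. We claim that
\begin{equation}\label{Mult}
Z(\ba+\bb,z)\asymp Z(\ba,z)\,Z(\bb,\eta(\ba)^{-1}z).
\end{equation}

Let $B=B^u_\cC(x,1)$. Choose a maximal $1$-separated set $\{y_i\}$ in $\alpha^\ba B$ for the leaf metric, and put $D_i=\alpha^{-\ba}B^u_\cC(y_i,1)$. These sets cover $B$, have bounded overlap, and lie in $B^u_\cC(x,R)$ for some fixed $R$. By Lemma \ref{Leaf},
$$\sum_i\int_{D_i}e^{\re(zu_\ba)}\,dm_\cC\asymp Z(\ba,z),$$
and the same holds with $\ba+\bb$ in place of $\ba$.

By \eqref{Distortion}, $u_\ba$ has bounded oscillation on each $D_i$. Also $m_\cC(D_i)\asymp e^{-h_\cC(\ba)}$. Using \eqref{Cocycle} and \eqref{Scale}, we get
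$$\int_{D_i}e^{\re(zu_{\ba+\bb})}\,dm_\cC\asymp\int_{D_i}e^{\re(zu_\ba)}\,dm_\cC\cdot\int_{B^u_\cC(y_i,1)}e^{\re(z\eta(\ba)^{-1}u_\bb)}\,dm_\cC .$$
The last factor is comparable to $Z(\bb,\eta(\ba)^{-1}z)$ by Lemma \ref{Leaf}. Summing over $i$ proves \eqref{Mult}.

Take logarithms and average over the circle $|z|=r$. Since $|\eta(\ba)|=1$, we obtain $|\Phi_r(\ba+\bb)-\Phi_r(\ba)-\Phi_r(\bb)|\le K$. Taking $\ba$ and $\bb$ to be multiples of $\bn$ shows that the limit exists. Taking $\ba=j\bn$ and $\bb=j\bfm$ shows that it is additive on $\cC\cap\Z^k$. It therefore extends to a linear functional.
\end{proof}

\subsection{Algebraicity of the variance}
Write $\Var_\cC(G)=\int|G-\int G\,d\mu_\cC|^2\,d\mu_\cC$.

\begin{proposition}\label{Variance}
The limit $\ell_\cC=\lim_{r\to0}4r^{-2}p_{\cC,r}$ exists. It is a linear functional that takes algebraic values on $\Z^k$. For $\bn\in\cC\cap\Z^k$,
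$$\ell_\cC(\bn)=\lim_{j\to\infty}\tfrac1j\Var_\cC(u_{j\bn}),$$
and if this number is zero then $\Var_\cC(u_{j\bn})$ is bounded in $j$.
\end{proposition}

\begin{proof}
Let $\bn\in\cC\cap\Z^k$ and $f=\alpha^\bn$, with a lift $\tilde f$. Take a Markov partition $\{R_a\}$ for $f$ of small diameter, and lift each $R_a$ to a set $\tilde R_a\subset\tilde M$ of the same diameter. For $x$ off the boundaries of the rectangles, let $s(x)$ be its lift in $\bigcup\tilde R_a$.

If $x\in R_a$ and $fx\in R_b$, then $\tilde f(s(x))=\gamma_{ab}\,s(fx)$ for some $\gamma_{ab}\in\pi_1(M)$. This element depends only on $a$ and $b$, because the small set $\tilde f\tilde R_a$ meets at most one translate of $\tilde R_b$. Put $g=\Theta\circ s$, a bounded function. Let $d_{ab}$ be $\eta(\bn)^{-1}\omega(\gamma_{ab})$ minus its mean under the Parry measure. By (M3) the $d_{ab}$ are algebraic, and by \eqref{DefU},
$$u_\bn(x)=d_{ab}+(U^\bn g-g)(x)+\mathrm{const}.$$
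Let $X_0,X_1,\dots$ be the itinerary of $x$. By \eqref{Cocycle},
$$u_{j\bn}=S_j+(U^{j\bn}g-g)+\mathrm{const}_j,\qquad S_j=\sum_{l=0}^{j-1}\eta(\bn)^{-l}d_{X_lX_{l+1}}.$$
The middle term is uniformly bounded.

Lemma \ref{Chain} gives an algebraic number $\sigma^2$ with $\E|S_j|^2=j\sigma^2+O(1)$, and shows that $p_{\cC,r}(\bn)=\frac14r^2\sigma^2+O(r^3)$. This proves all the claims at $\bn$, with $\ell_\cC(\bn)=\sigma^2$. The rest follows because $p_{\cC,r}$ is linear and $\cC\cap\Z^k$ generates $\Z^k$.
\end{proof}

\section{Comparison of adjacent Weyl chambers}\label{secWall}

Let $\cC$ and $\cC'$ be two chambers. Elements of $\cC'$ preserve $\cW^u_\cC$ and are hyperbolic along its leaves. By the stable manifold theorem, these leaves are subfoliated by two uniformly transverse $\alpha$-invariant foliations $\cF$ and $\cV$, tangent to $E^u_\cC\cap E^u_{\cC'}$ and $E^u_\cC\cap E^s_{\cC'}$ respectively. They have local product structure inside the leaves of $\cW^u_\cC$.

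In this section $m=m_\cC$, and $N_\delta(A)$ is the $\delta$-neighborhood of a set $A$ inside its $\cW^u_\cC$-leaf.

\subsection{The measure of thin sets}

\begin{lemma}\label{Thin}
If $\dim\cV>0$, there is $\kappa>0$ such that $m(N_\delta(A))\le K\delta^\kappa$ for every $\delta\le1$ and every unit ball $A$ in a leaf of $\cF$.
\end{lemma}

\begin{proof}
Fix an element $f$ of $\cC$. We first note that the whole leaf $\cF(z)$ meets a small ball $B^u_\cC(z,\epsilon_0)$ only in its local plaque through $z$. Indeed, let $y$ be in the intersection, and let $y_1=\cF_{\rm loc}(z)\cap\cV_{\rm loc}(y)$. Then $y$ and $y_1$ are joined both by a path in $\cF$ and by a path in $\cV$. A large power of $f^{-1}$ makes both paths short, so $y=y_1$ by local product structure.

Since $\dim\cV>0$, it follows that there are $0<\epsilon'<\epsilon$ such that every ball $B^u_\cC(z,\epsilon)$ contains a ball of radius $\epsilon'$ disjoint from $N_{\epsilon'}(\cF(z))$. Replace $f$ by a power so that $f^{-1}$ contracts unstable distances by at least the factor $\epsilon'/\epsilon$. Put $A_l=f^{-l}N_\epsilon(f^lA)$. Then
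$$f^lA_{l+1}\subset N_{\epsilon'}(f^lA)\subset N_\epsilon(f^lA)=f^lA_l .$$

Take a maximal $2\epsilon$-separated set $\{z_i\}$ in $f^lA$. The balls $B^u_\cC(z_i,3\epsilon)$ cover $f^lA_l$. The balls $B^u_\cC(z_i,\epsilon)$ are disjoint and lie in $f^lA_l$, and each contains a ball of radius $\epsilon'$ that misses $f^lA_{l+1}$. By (M1), $m(A_l\setminus A_{l+1})\ge c\,m(A_l)$, with $c>0$ independent of $l$ and $A$. Hence $m(A_l)\le K(1-c)^l$.

Finally, $N_\delta(A)\subset A_l$ whenever $\delta\le\epsilon\|Df\|^{-l}$. The lemma follows.
\end{proof}

\subsection{A covering estimate}

\begin{lemma}\label{Cover}
Let $\bn\in\cC'\cap\Z^k$, and let $B$ be a sufficiently small ball in a leaf of $\cW^u_\cC$. There is $\tau\ge0$, which is positive if $\dim\cV>0$, such that for all $j\geq1$ and $|z|\le1$,
$$\int_Be^{\re(zu_{j\bn})}\,dm\le K\,e^{j(h_{\cC'}(\bn)-h_\cC(\bn)-\tau)}\,Z(j\bn,z).$$
Here $Z(j\bn,z)$ is defined using $\mu_{\cC'}$.
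\end{lemma}

\begin{proof}
Write $g=\alpha^\bn$. Let $\epsilon$ be small, and let $B$ have radius $\epsilon$. Choose a maximal subset $\{x_i\}$ of $B$ such that any two of its points are at leaf distance greater than $\epsilon$ at some time $0\le l\le j$. The corresponding leafwise Bowen balls $D_i$ of radius $\epsilon$ cover $B$.

At the first time two of the $x_i$ separate, their leaf distance is still $O(\epsilon)$, so their distance in $M$ is at least $\epsilon/2$. Hence the Bowen balls in $M$ of radius $\epsilon/4$ about the $x_i$ are disjoint. By \eqref{Distortion}, $u_{j\bn}$ has bounded oscillation on Bowen balls of radius $\epsilon$. So (M2) gives
$$\sum_ie^{\re(zu_{j\bn}(x_i))}\le Ke^{jh_{\cC'}(\bn)}Z(j\bn,z).$$
On the other hand, by \eqref{Scale},
$$\int_Be^{\re(zu_{j\bn})}\,dm\le Ke^{-jh_\cC(\bn)}\,\max_i m(g^jD_i)\sum_ie^{\re(zu_{j\bn}(x_i))}.$$

It remains to show that $m(g^jD_i)\le Ke^{-\tau j}$. With $\tau=0$ this holds because $g^jD_i$ lies in a ball of radius $\epsilon$. Suppose $\dim\cV>0$. For $y\in D_i$ let $y_1=\cF_{\rm loc}(x_i)\cap\cV_{\rm loc}(y)$. By induction on $l\le j$, we have $g^ly_1=\cF_{\rm loc}(g^lx_i)\cap\cV_{\rm loc}(g^ly)$. Since $g$ contracts $\cV$, the set $g^jD_i$ lies in an exponentially small neighborhood of $\cF_{\rm loc}(g^jx_i)$. Now apply Lemma \ref{Thin}.
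\end{proof}

\subsection{The jumps across a wall}

\begin{proposition}\label{Jump}
Suppose $\cC$ and $\cC'$ are adjacent along the wall $\ker\chi$, where $\chi\in\Delta$. There are real numbers $a\ne0$ and $b$ with
$$h_\cC-h_{\cC'}=a\chi,\qquad \ell_\cC-\ell_{\cC'}=b\chi .$$
\end{proposition}

\begin{proof}
We may assume $\chi>0$ on $\cC$. Then $E^\chi$ is tangent to $\cV$, so $\dim\cV>0$. Lemma \ref{Cover} with $z=0$ gives $h_{\cC'}>h_\cC$ on $\cC'\cap\Z^k$. With the chambers exchanged, it gives $h_\cC\ge h_{\cC'}$ on $\cC\cap\Z^k$. So $h_\cC-h_{\cC'}$ is nonzero and vanishes on the common face of the two chambers. This proves the first formula.

Let $\bv$ be a point of that face lying on no other wall. Fix $\bw\in\Z^k$ with $\chi(\bw)$ large, and let $\bn_i$ be an integer vector nearest to $i\bv-\bw/2$. For large $i$ we have $\bn_i\in\cC'$ and $\bn_i+\bw\in\cC$. By \eqref{Cocycle},
$$|u_{j(\bn_i+\bw)}-u_{j\bn_i}|\le j\|u_\bw\|_\infty .$$
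Apply Lemma \ref{Leaf} to $j(\bn_i+\bw)$ and Lemma \ref{Cover} to $j\bn_i$. Take logarithms, average over $|z|=r$, divide by $j$ and let $j\to\infty$. This gives
$$p_{\cC,r}(\bn_i+\bw)\le\|u_\bw\|_\infty+(h_{\cC'}-h_\cC)(\bn_i)+p_{\cC',r}(\bn_i).$$
Dividing by $i$ and letting $i\to\infty$, we get $p_{\cC,r}(\bv)\le p_{\cC',r}(\bv)$. The opposite inequality follows by exchanging the chambers and replacing $\bw$ by $-\bw$.

The admissible $\bv$ form an open subset of $\ker\chi$. So $p_{\cC,r}=p_{\cC',r}$ on $\ker\chi$ for every $r$. By Proposition \ref{Variance}, $\ell_\cC=\ell_{\cC'}$ there too.
\end{proof}

\section{Conclusion of the proof}\label{secConc}

We use the Gelfond--Schneider theorem \cite{Ba} in the following form: if $\xi\ne1$ is a positive algebraic number and $\beta$ is a real algebraic irrational, then $\xi^\beta$ is transcendental.

\begin{proof}[Proof of Theorem \ref{Main}]
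By Corollary \ref{NonUnitary}, it is enough to rule out $|\eta|\equiv1$. Suppose this holds.

Let $\cC,\cC'$ be adjacent along $\ker\chi$, with $a$ and $b$ as in Proposition \ref{Jump}. The wall is not rational, so there are $\bn,\bfm\in\Z^k$ such that $\chi(\bn)\ne0$ and $\beta=\chi(\bfm)/\chi(\bn)$ is irrational. The numbers
$$\xi=e^{h_\cC(\bn)-h_{\cC'}(\bn)}=e^{a\chi(\bn)}\qquad\text{and}\qquad\xi^\beta=e^{h_\cC(\bfm)-h_{\cC'}(\bfm)}$$
are both algebraic, and $\xi\ne1$. Hence $\beta$ is transcendental. But $b\chi(\bn)$ and $b\chi(\bfm)$ are algebraic by Proposition \ref{Variance}. Therefore $b=0$.

Any two chambers are joined by a chain of adjacent ones, so all the $\ell_\cC$ equal a single functional $\ell$. Take $\bn\in\cC\cap\Z^k$. We have $\mu_{-\cC}=\mu_\cC$ and $u_{-j\bn}=-U^{-j\bn}u_{j\bn}$. The variance formula in Proposition \ref{Variance} then gives $\ell(-\bn)=\ell(\bn)$. Thus $\ell(\bn)=0$, and $\Var_\cC(u_{j\bn})$ is bounded.

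Let $\bar u_{j\bn}$ be $u_{j\bn}$ minus its $\mu_\cC$-mean. The affine isometry $G\mapsto U^\bn G-\bar u_\bn$ of $L^2(\mu_\cC)$ sends $0$ to $-\bar u_{j\bn}$ after $j$ steps. It has a bounded orbit, hence a fixed point $G$, and $\bar u_\bn=(U^\bn-1)G$. This contradicts Lemma \ref{Hopf} with $\bn_+=\bn_-=\bn$.
\end{proof}

For the corollary we need a theorem of Einsiedler and Lindenstrauss \cite{EL}, which we state for totally ergodic measures. Suppose $\Z^k$ acts by automorphisms on a torus $T$, and no subgroup of finite index acts through a cyclic group on a nontrivial quotient torus. Let $\nu$ be an invariant probability measure that is ergodic for all subgroups of finite index. Then there are a subgroup $\Lambda\subset\Z^k$ of finite index and a closed $\Lambda$-invariant subgroup $T_0\subset T$ such that $\nu$ is $T_0$-invariant and every element of $\Lambda$ has zero entropy on $T/T_0$ for the image of $\nu$.

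\begin{proof}[Proof of Corollary \ref{Albanese}]
The construction of $\phi$ follows Franks \cite{F70}. Let $L_\bn$ be the action of $\alpha^\bn$ on $H=H_1(M;\R)$. Take a continuous $\Theta:\tilde M\to H$ with $\Theta(\gamma x)=\Theta(x)+[\gamma]$, and define $u_\bn$ and $U^\bn$ as before, with $L_\bn$ in place of $\eta(\bn)$.

Let $\alpha^{\bn_0}$ be Anosov. By Theorem \ref{Main}, $L_{\bn_0}$ is hyperbolic, so $U^{\bn_0}-1$ is invertible on $C^0(M,H)$. By \eqref{Cocycle}, $G=(U^{\bn_0}-1)^{-1}u_{\bn_0}$ satisfies $u_\bn=(U^\bn-1)G$ for all $\bn$. Hence $\Theta-G$ descends to a map $\phi:M\to T_M$ with $\phi\circ\alpha^\bn=\rho^\bn\circ\phi$, where $\rho^\bn$ is affine with linear part $L_\bn$. The maps $\rho^{\bn+\bfm}$ and $\rho^\bn\rho^\bfm$ have the same linear part and agree on $\phi(M)$, so $\rho$ is an action.

An algebraic rank-one factor of $\rho$ would give an eigenvalue $\eta$ with $\log|\eta|(\Z^k)$ cyclic. By Theorem \ref{Main} some wall would then be rational. So there is no such factor.

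A periodic point of $\alpha^{\bn_0}$ is fixed by a subgroup of finite index. Taking its image as origin, this subgroup acts on $T_M$ by automorphisms. Let $\nu=\phi_*\mu_\cC$ for a chamber $\cC$. Elements of $\cC$ are Bernoulli for $\mu_\cC$. So $\nu$ is totally ergodic, and its zero entropy factors under these elements are trivial. By the theorem just quoted, $\nu$ is Haar measure on a coset of a closed subgroup $T_0$. Since $\mu_\cC$ has full support, $\phi(M)$ is this coset. As $M$ is connected and $\phi$ is onto on $H_1$, we have $T_0=T_M$.
\end{proof}

\section{Construction of twisted products}\label{secTwist}

\subsection{The manifold and the action}
Let $f$ be as in Theorem \ref{Twist}. After replacing $f$ by a power, it fixes a primitive nonzero class in $H^1(N;\Z)$. Let $\hat N$ be the corresponding connected infinite cyclic cover, with deck transformation $T$. A lift $\hat f$ of $f$ commutes with $T$.

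Choose a smooth $\Theta:\hat N\to\R$ with $\Theta\circ T=\Theta+1$. The function $\psi=\Theta\circ\hat f-\Theta$ descends to $N$. Fix a positive integer $L\ge4\max|\psi|$. Let $\Lambda\cong\Z^2$ act on $X=\hat N\times\hat N$ by
$$\lambda_{p,q}(x_1,x_2)=\big(T^{Lp}\hat f^{\,q}x_1,\ T^{Lq}\hat f^{\,p}x_2\big).$$
The map $\vartheta(x_1,x_2)=(\Theta(x_1),\Theta(x_2))$ from $X$ to $\R^2$ is proper. In the maximum norm it satisfies
\begin{equation}\label{Displace}
|\vartheta(\lambda_{p,q}x)-\vartheta(x)-L(p,q)|\le\tfrac L4|(p,q)| .
\end{equation}
Hence $\Lambda$ acts freely and properly discontinuously.

If $(p,q)$ is an integer vector nearest to $-\vartheta(x)/L$, then $|\vartheta(\lambda_{p,q}x)|\le\frac14|\vartheta(x)|+L$. Iterating, we see that every orbit meets the compact set $D=\{|\vartheta|\le2L\}$. So $M=X/\Lambda$ is a closed connected manifold. The maps $\hat f^{\,a}\times\hat f^{\,b}$ commute with $\Lambda$ and descend to an action $\alpha^{(a,b)}$ of $\Z^2$ on $M$.

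\begin{lemma}\label{IsAnosov}
The four elements $\alpha^{(\pm1,\pm1)}$ are Anosov. Their stable and unstable foliations are the projections of those of $\hat f^{\pm1}\times\hat f^{\pm1}$.
\end{lemma}

\begin{proof}
Let $x\in D$ and $j\ge0$. Choose $(p,q)$ with $\lambda_{p,q}(\hat f^{\pm j}\times\hat f^{\pm j})x\in D$. By \eqref{Displace}, $\frac34L|(p,q)|\le4L+\frac14Lj$, so $|(p,q)|\le j/3+6$. Up to powers of $T$, the composite map is $\hat f^{\pm j+q}\times\hat f^{\pm j+p}$. For large $j$ both exponents have the original signs and absolute value at least $j/2$. On $D$ the metric lifted from $M$ is comparable to the one lifted from $N\times N$. The required exponential estimates follow.
\end{proof}

\subsection{Periodic points}
The {\bf rotation number} of a periodic point of $f$ is the average $r$ of $\psi$ along its orbit. If the period is $t$, a lift $\hat x$ of the point satisfies $\hat f^{\,t}\hat x=T^{tr}\hat x$. So $r$ is rational, and $|r|\le L/4$.

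\begin{lemma}\label{TwoValues}
There are at least two different rotation numbers.
\end{lemma}

\begin{proof}
If all of them equal $r$, the Liv\v sic theorem gives a continuous $G$ on $N$ with $\psi-r=G\circ f-G$. Then $\Theta'=\Theta-G$ is uniformly continuous on $\hat N$ and satisfies $\Theta'\circ\hat f=\Theta'+r$. So it is constant on stable and on unstable leaves, hence constant. This contradicts $\Theta'\circ T=\Theta'+1$.
\end{proof}

Let $x=(x_1,x_2)\in X$ lie over periodic points with rotation numbers $r_1,r_2$. Given $(a,b)\in\Z^2$, put
\begin{equation}\label{Speeds}
s_1=\frac{a-br_2/L}{1-r_1r_2/L^2},\qquad s_2=\frac{b-ar_1/L}{1-r_1r_2/L^2}.
\end{equation}
These rational numbers satisfy $s_1+s_2r_2/L=a$ and $s_2+s_1r_1/L=b$. For a sufficiently divisible $j>0$, the numbers $p=-js_1r_1/L$ and $q=-js_2r_2/L$ are integers, and the map
\begin{equation}\label{Return}
\lambda_{p,q}\circ(\hat f^{\,ja}\times\hat f^{\,jb})=\big(T^{-js_1r_1}\hat f^{\,js_1}\big)\times\big(T^{-js_2r_2}\hat f^{\,js_2}\big)
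\end{equation}
fixes $x$. So the image of $x$ in $M$ is periodic for $\alpha^{(a,b)}$, and \eqref{Return} lifts a return map.

Such points are dense in $M$. Hence the elements in Lemma \ref{IsAnosov} are transitive. The same is true of lifts of their powers to any connected finite cover, so their stable leaves are dense in every such cover.

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{Twist}]
(1) Let $(a,b)\ne0$. By Lemma \ref{TwoValues} and \eqref{Speeds}, we can choose $r_1,r_2$ so that $s_1\neq0$ and $s_2\ne0$. The stable manifold of $x$ under \eqref{Return} then projects to a stable leaf of $\alpha^{(\sgn s_1,\sgn s_2)}$.

Let $g$ be a lift of $\alpha^{(a,b)}$ to a connected finite cover. Some power of $g$ fixes a point over the image of $x$, and contracts the lifted leaf through that point onto it. That leaf is dense. So every continuous $g$-invariant function is constant.

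(2) Let $r'<r''$ be rotation numbers, and suppose $b>0$ and $r'/L<a/b<r''/L$. Assume $\alpha^{(a,b)}$ is Anosov. Let $E\subset TM$ be the continuous subbundle given by the unstable bundle of $\hat f$ in the first factor. Let $M^+$ and $M^-$ be the sets where $E$ is contained in the unstable and the stable bundle of $\alpha^{(a,b)}$, respectively. They are closed and disjoint.

At each of the periodic points above, hyperbolicity forces $s_1\ne0$, and the point lies in $M^{\sgn s_1}$. These points are dense, so $M=M^+\cup M^-$. Both sets are nonempty, because $s_1>0$ for $r_2=r'$ and $s_1<0$ for $r_2=r''$. This contradicts the connectedness of $M$.

(3) The lifts $\hat f^{\,a}\times\hat f^{\,b}$ commute with the deck group $\Lambda$. So $\alpha$ acts trivially on the plane $\operatorname{Hom}(\Lambda,\R)\subset H^1(M;\R)$, and this plane injects into the cohomology of any finite cover. But an Anosov diffeomorphism of a nilmanifold is conjugate to a hyperbolic affine map \cite{M74}, and hence is hyperbolic on $H^1$.
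\end{proof}

\begin{proof}[Proof of Corollary \ref{Plante}]
In a rank-one factor of a $\Z^2$-action, some nontrivial element acts trivially. So by (1) and (3), the action in Theorem \ref{Twist} would contradict Conjecture \ref{KSconj}. This proves the first claim.

Now take a transitive Anosov flow on a closed manifold $Y$ with $E^s\oplus E^u$ integrable. Let $\theta$ be the continuous $1$-form with kernel $E^s\oplus E^u$ and value $1$ on the generator of the flow. By \cite{P72}, $\theta$ is closed, that is, locally the differential of a $C^1$ function. It can therefore be approximated uniformly by a smooth closed form with rational periods. Such a form defines a fibration of $Y$ over the circle, transverse to the flow, whose fiber $N$ we may take to be connected.

The return map $f$ on $N$ is a transitive $C^\infty$ Anosov diffeomorphism. By the first claim,
$$b_1(Y)=1+\dim\ker\big(f^*-1\mid H^1(N;\R)\big)=1 .$$
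So the periods of $\theta$ form a cyclic group $c\Z$, and $c\ne0$ because $\theta$ has no zeros. A primitive of $\theta$ is a $C^1$ submersion $Y\to\R/c\Z$ that carries the flow to the unit speed rotation. Its fibers are cross-sections with constant return time $|c|$.
\end{proof}

\appendix
\section{Twisted sums over a Markov chain}\label{secMarkov}

\begin{lemma}\label{Chain}
Let $(X_l)$ be a stationary finite Markov chain whose transition matrix $P$ is primitive and has algebraic entries. Let $\eta$ be an algebraic number of modulus one, and let $d_{ab}$ be algebraic numbers with $\E\,d_{X_0X_1}=0$. Put $S_j=\sum_{l<j}\eta^{-l}d_{X_lX_{l+1}}$. Then:
\begin{enumerate}
\item $\E|S_j|^2=j\sigma^2+O(1)$ for an algebraic number $\sigma^2\geq 0$;
\item uniformly in $j\ge1$ and small $r>0$,
$$\frac1{2\pi}\int_0^{2\pi}\log\E\,e^{r\re(e^{i\theta}S_j)}\,d\theta=\frac{r^2}4\,\E|S_j|^2+O(jr^3).$$
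\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stationary row vector $\pi$ is algebraic. Let $\mathbf 1$ be the column vector of ones. The matrix $Q=P-\mathbf 1\pi$ has spectral radius less than one. Define a column vector $v$ and a row vector $w$ by
$$v_a=\sum_bP_{ab}d_{ab},\qquad w_b=\sum_a\pi_aP_{ab}\overline{d_{ab}}.$$
Since $\pi v=0$, the correlations $c_l=\E\big(d_{X_lX_{l+1}}\overline{d_{X_0X_1}}\big)$ satisfy $c_l=wP^{l-1}v=wQ^{l-1}v$ for $l\ge1$. They decay exponentially. Hence
$$\E|S_j|^2=jc_0+2\re\sum_{l=1}^{j-1}(j-l)\eta^{-l}c_l=j\sigma^2+O(1),$$
where $\sigma^2=c_0+2\re\big(w(\eta I-Q)^{-1}v\big)$. This number is algebraic.

(2) Fix $\theta$. For $t\in\C$,
$$\E\,e^{t\re(e^{i\theta}S_j)}=\pi P_0(t)\cdots P_{j-1}(t)\mathbf 1,\qquad P_l(t)_{ab}=P_{ab}\,e^{t\re(e^{i\theta}\eta^{-l}d_{ab})}.$$
Here $P_l(t)=P+O(|t|)$, uniformly in $l$ and $\theta$. Choose a norm on $\ker\pi$ in which $P$ is a strict contraction. There is $t_0>0$ such that, if $|t|\le t_0$ and $y\in\ker\pi$ has $\|y\|\le1$, then
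$$P_l(t)(\mathbf 1+y)=c\,(\mathbf 1+y')\qquad\text{with }|c-1|\le\tfrac12,\ y'\in\ker\pi,\ \|y'\|\le1 .$$
Applying this $j$ times writes the expectation as a product of $j$ holomorphic functions of $t$, each within $\frac12$ of $1$. So it has a holomorphic logarithm $F(t)$ on $|t|\le t_0$, with $F(0)=0$ and $|F|\le j$.

We have $F'(0)=0$ and $F''(0)=\E\big(\re(e^{i\theta}S_j)\big)^2$. By Cauchy's estimates, $F(r)=\frac12r^2F''(0)+O(jr^3)$ for $r\le t_0/2$. The average of $F''(0)$ over $\theta$ is $\frac12\E|S_j|^2$, which gives (2).
\end{proof}

\end{document}
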